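\documentclass[pra,aps,twocolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\cond}[1]{\textbf{[#1$_\epsilon$]}}

\begin{document}

\title{Sharp stability of the conditions for
operator quantum error-correction}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  Operator quantum error-correction protects a subsystem $A$ of a code
  space $A \otimes B$.  Nielsen and Poulin characterized the noise
  processes that can be corrected perfectly, and derived a normal form
  for them.  This paper determines, up to universal constant factors,
  how far a process satisfying their conditions to within $\eps$ can
  be from a perfectly correctable process on the same physical system.
  We show that (a) when $\dim A$ divides the physical dimension, as it
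  does for qubit codes, the worst diamond-norm distance is of order
  $\min\{1, \eps \dim A, \eps(1+\ln \dim B)\}^{1/2}$; (b) without
  divisibility a different law holds, which includes a regime of order
  $\eps^{1/4}$, while subspace codes always obey a dimension-free
  $O(\sqrt\eps)$ bound; and (c) in the divisible case the
  information-theoretic condition is stable, at the level of Choi
  states, with no dependence on dimension.
\end{abstract}

\maketitle

Much of the power of quantum error-correction comes from the simple
structure of correctable noise.  For subspace codes this structure is
expressed by the quantum error-correction conditions~\cite{BDSW,KL}.
Operator quantum error-correction~\cite{KLP} extends the theory to a
physical system $V = (A \otimes B) \oplus C$ in which only $A$ must be
protected, and the state of the gauge system $B$ is irrelevant.

Nielsen and Poulin~\cite{NP} proved that correctability in this
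setting is equivalent to an algebraic condition on the noise, and also
to an entropic one.  They deduced that when $C$ is trivial,
correctable noise consists of an operation on $B$ followed by a
unitary.  A similar normal form holds for general $C$~\cite{KS,TV}:
after the noise has acted, the information again occupies a tensor
factor of a subspace of $V$.

Realistic noise satisfies such conditions only approximately, and an
extensive theory deals with this.  Schumacher and
Westmoreland~\cite{SW} treated the entropic condition for subspace
codes.  Kretschmann, Kribs and Spekkens~\cite{KKS} and
B\'eny~\cite{Beny}, building on~\cite{KSW}, showed with dimension-free
bounds that a subsystem can be approximately recovered precisely when
the environment learns little about it.  B\'eny and Oreshkov~\cite{BO}
sharpened this to an identity between optimal fidelities.  Further
approximate conditions appear in~\cite{MN,EAB}.

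Those results concern the existence of a good recovery.  They yield a
normal form only in an enlarged space containing the ancillas used for
recovery.  They therefore do not say whether the physical system
itself has a subsystem that holds the information, that is, whether
\emph{nearly correctable noise is near correctable noise}.
Perturbations of exact structures are a standard source of approximate
codes~\cite{TV,CL}, and the question is whether, with encoding and
noise taken together, they are the only source.

The closest result we know of is due to Li, Lin and Ragone~\cite{LLR},
who answered a question of Kitaev~\cite{Kitaev}.  They showed that a
channel which is idempotent to within $\eps$ lies within
$O(\eps^{1/3})$ of an idempotent channel, and obtained $O(\sqrt\eps)$
when the comparison is restricted to states the channel prepares.
Their constants depend on the dimension of the protected algebra, and
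they show that the first bound has no dimension-free version.  A
related perturbation problem for complete order embeddings was studied
by Eckhardt~\cite{Eckhardt}.

In this paper we answer the question for operator quantum
error-correction, with the optimal dependence on the error and on both
dimensions.  The equivalence of correctability with the algebraic
condition, and the representation theorem of~\cite{NP}, are the
zero-error case of the result for trace-preserving noise.  For
subspace codes our bound involves no dimension at all.  For qubit
subsystem codes the loss is at most of order the square root of the
number of gauge qubits, however many qubits are protected, and this
loss can really occur.  There is no conflict with~\cite{LLR}, since we
do not ask that the new recovery be close to the old one.

\textbf{Definition of the approximate conditions:} All spaces are
finite-dimensional, logarithms are natural, and a \emph{channel} is a
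trace-preserving quantum operation.  We write $\|\cdot\|$,
$\|\cdot\|_1$ and $\|\cdot\|_\diamond$ for the operator, trace and
diamond norms, and usually omit identity tensor factors.  We often use
the fact that $\rho \mapsto K\rho L^\dagger$ has diamond norm at most
$\|K\|\,\|L\|$.

Let $V = (A\otimes B)\oplus C$, with $d \equiv \dim A \geq 2$ and $b
\equiv \dim B$.  Correctability depends only on how the noise acts on
the code space, so we regard the noise ${\cal E}$ as a channel from $A
\otimes B$ to $V$, with operation elements $E_j$.  It has an isometric
dilation $W = \sum_j E_j \otimes |j\rangle$ into $V \otimes F$, and
the environment $F$ receives
\begin{equation}
  \widehat{\cal E}(\rho) = \sum_{jk} \tr(\rho E_k^\dagger E_j)\,
  |j\rangle\langle k|.
\end{equation}
The algebraic condition of~\cite{NP} is $E_j^\dagger E_k = I_A \otimes
B_{jk}$.  It says exactly that $\widehat{\cal E}(\rho)$ depends only
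on $\tr_A \rho$.  Following~\cite{KKS,Beny}, we relax correctability
and the algebraic condition to:

\cond{a}: $\|{\cal R}\circ{\cal E} - \tr_B\|_\diamond \leq \eps$ for
some channel ${\cal R}$ from $V$ to $A$.

\cond{b}: $\|\widehat{\cal E} - {\cal S}\circ\tr_A\|_\diamond \leq
\eps$ for some channel ${\cal S}$ from $B$ to $F$.

We call a channel from $A\otimes B$ to $V$ \emph{exact} if it has the
form
\begin{equation} \label{eq:exact}
  {\cal E}'(\rho) = T\,({\cal I}_A \otimes {\cal N}')(\rho)\,T^\dagger,
\end{equation}
where ${\cal N}'$ is a channel from $B$ to some space $G_0$, and $T :
A\otimes G_0 \to V$ is an isometry.  An exact channel is corrected by
undoing $T$ and discarding $G_0$.  Conversely, perfectly correctable
channels are exact, as the case $\eps = 0$ below confirms.  Our
subject is the distance
\begin{equation}
  \Delta({\cal E}) \equiv \min_{{\cal E}' \text{ exact}}
  \|{\cal E}-{\cal E}'\|_\diamond .
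\end{equation}

\textbf{Stability theorem:} Define the increasing function $h(\lambda)
\equiv \lambda/\ln(e+1/\lambda)$, with $h(0) \equiv 0$, and put
\begin{align}
  \theta &\equiv [\eps + h(\eps\ln b)]^{1/2}, \\
  f_0 &\equiv \min\{1,\ \eps d,\ \eps(1+\ln b)\}^{1/2}, \\
  f &\equiv \min\{1,\ \eps d,\ \eps b,\ \theta\}^{1/2}.
\end{align}
We will prove the following three statements.

\textbf{(i)} If ${\cal E}$ satisfies \cond{a} or \cond{b}, and $d$
divides $\dim V$, then $\Delta({\cal E}) \leq 61 f_0$.

\textbf{(ii)} If ${\cal E}$ satisfies \cond{a} or \cond{b}, then
$\Delta({\cal E}) \leq 126 f$, whatever the dimension of $V$.

\textbf{(iii)} Both bounds are optimal up to a constant.  For all $d,b
\geq 2$ and $0<\eps\leq 1$ there is a channel with $C$ trivial and
$\Delta \geq f_0/2000$, and a channel with $\dim C < d$ and $\Delta
\geq f/2000$.  Each satisfies both \cond{a} and \cond{b}.

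We have made no effort to optimize the constants.  For a subspace code
$b=1$, and (ii) gives $\Delta = O(\sqrt\eps)$.  To see that the two
laws differ, take $d$ and $b$ of order $\eps^{-1/2}$.  Then $f_0$ is
of order $\sqrt{\eps\ln(1/\eps)}$, while $f$ is of order $\eps^{1/4}$.

The upper bounds pass through a third condition, which is the normal
form in an enlarged space mentioned earlier.

\cond{c}: There are a space $G$, an isometric embedding of $V$ in $A
\otimes G$, and an isometry $Y : B \to G\otimes F$, such that $\|W -
I_A\otimes Y\| \leq \sqrt\eps$.

\textbf{Proof that \cond{a} or \cond{b} implies \cond{c}:} This step
is contained in~\cite{KKS}, and we repeat it to fix notation.  We use
the continuity theorem of~\cite{KSW}, in the form stated
in~\cite{KKS}.  It says that if two channels are within $\eps$ in
diamond norm, then any two dilations with a common, sufficiently large
environment can be brought within $\sqrt\eps$ in operator norm by a
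unitary on that environment.

Given \cond{a}, embed $V$ in $A\otimes G$ using a dilation of ${\cal
  R}$, with $G$ large.  Then $W$ dilates ${\cal R}\circ{\cal E}$ with
environment $G\otimes F$.  Every dilation of $\tr_B$ has the form $I_A
\otimes Y$, so \cond{c} follows.  Given \cond{b}, let $Y$ dilate
${\cal S}$ with a large environment $G$.  Then $I_A \otimes Y$ dilates
${\cal S}\circ\tr_A$ with environment $A\otimes G$, while $W$ dilates
$\widehat{\cal E}$ with environment $V$.  Embed $V$ in $A \otimes G$
in any way, and absorb the unitary into the embedding.  \textbf{QED}

Assume \cond{c} from now on.  Let ${\cal N}(\sigma) \equiv \tr_F
Y\sigma Y^\dagger$, and let $q$ project onto the orthogonal complement
of $V$ in $A\otimes G$.  Since $qW=0$,
\begin{equation} \label{eq:leak}
  \|qY\| \leq \sqrt\eps, \qquad
  \|{\cal E} - {\cal I}_A\otimes{\cal N}\|_\diamond \leq 2\sqrt\eps .
\end{equation}
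The channel ${\cal I}_A \otimes {\cal N}$ is perfectly correctable,
but its output space is too large.  To make it fit in $V$ we must
remove
\begin{equation}
  r \equiv \dim G - \lfloor \dim V/d \rfloor = \lceil \rank q/d \rceil
\end{equation}
dimensions from $G$.  The difficulty is that the little-used subspace
supplied by Eq.~(\ref{eq:leak}) may be highly entangled between $A$
and $G$, whereas we need one of the form $A \otimes G'$.

\textbf{Rounding lemma:} For a projector $p$ on $G$, let $\ell(p)$ be
the supremum of $\|p\,\omega\|_1$ over all states $\omega = ({\cal
  I}\otimes{\cal N})(\rho)$, where ${\cal I}$ acts on an arbitrary
auxiliary system.  The function $\ell$ is monotone, and subadditive on
orthogonal projectors.  The Cauchy--Schwarz inequality
$\|p\,\omega\|_1 \leq (\tr p\,\omega)^{1/2}$ gives $\ell(p) \leq
\|pY\|$.  We claim that
\begin{equation} \label{eq:round}
  \Delta({\cal E}) \leq 5\sqrt\eps + 6\,\ell(p)
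  \quad\text{whenever } \rank p \geq r .
\end{equation}

To prove this we may assume $\rank p = r$.  Put $\Pi \equiv I-p$ and
$G_0 \equiv \ker p$, so that $0 < \dim (A\otimes G_0) \leq \dim V$.
The restriction of $I-q$ to $A\otimes G_0$ then has a polar
decomposition $TM$, with $T : A\otimes G_0\to V$ an isometry and
$0\leq M\leq I$.  For $\xi \in A\otimes G_0$,
\begin{equation}
  \langle\xi|T|\xi\rangle = \langle\xi|M|\xi\rangle
  \geq \langle\xi|M^2|\xi\rangle = \|\xi\|^2 - \|q\xi\|^2 .
\end{equation}
Thus $\|T\xi-\xi\|^2 \leq 2\|q\xi\|^2$, and so $(T-I)\Pi = Lq\Pi$ for
an operator $L$ with $\|L\|\leq\sqrt2$.  Equivalently,
\begin{equation} \label{eq:factor}
  T\Pi - I = Lq - (Lq+I)p .
\end{equation}

Fix a state $\tau_0$ of $G_0$.  Define ${\cal E}'$ by
Eq.~(\ref{eq:exact}), with ${\cal N}'(\sigma) \equiv \Pi{\cal
  N}(\sigma)\Pi + \tr[p\,{\cal N}(\sigma)]\tau_0$.  Let $\omega$ and
$\omega'$ be the outputs of ${\cal I}_A\otimes{\cal N}$ and ${\cal
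  E}'$ on the same input, possibly entangled with a reference.  Then
$\omega'$ is $T\Pi\omega\Pi T^\dagger$ plus a positive operator of
trace $\tr p\,\omega$.  Using Eq.~(\ref{eq:factor}),
\begin{align}
  \|\omega'-\omega\|_1 &\leq 2\|(T\Pi-I)\omega\|_1 + \tr p\,\omega
  \nonumber \\
  &\leq 3\|q\,\omega\|_1 + 6\|p\,\omega\|_1 . \label{eq:pointwise}
\end{align}
Since $\|q\,\omega\|_1 \leq \|qY\|$, Eq.~(\ref{eq:leak}) completes the
proof.  \textbf{QED}

\textbf{Proof that $\Delta \leq 11\sqrt{\eps d}$:} For an orthonormal
basis $|a\rangle$ of $A$, put $q_a \equiv q(|a\rangle\otimes I_G)$.
Then $\sum_a q_a q_a^\dagger = q$.  We may assume $r \geq 1$.  Suppose
each $q_aq_a^\dagger$ had fewer than $r$ eigenvalues of size at least
$1/d$.  Since $d(r-1) < \rank q$, some unit vector $\xi$ in the range
of $q$ would be orthogonal to all the corresponding eigenvectors.
This would give $1 = \sum_a \langle\xi|q_aq_a^\dagger|\xi\rangle < 1$.

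Hence for some $a$ there is a projector $p \leq d\,q_a^\dagger q_a$ of
rank $r$.  It satisfies $\|pY\|^2 \leq d\|q_aY\|^2 \leq \eps d$, and
we apply Eq.~(\ref{eq:round}).  \textbf{QED}

This settles $\eps=0$, so assume $\eps>0$.  To obtain bounds that do
not involve $d$ we choose $p$ at random, using two consequences of
Eq.~(\ref{eq:leak}).  Let $q' \leq q$ be a projector, diagonalize $X'
\equiv \tr_A q'/d = \sum_i x_i|i\rangle\langle i|$, and define $Y_i
\equiv \langle i|Y$, which maps $B$ to $F$.  Then
\begin{equation} \label{eq:variances}
  \sum_i x_i Y_i^\dagger Y_i \leq \eps I, \qquad
  \sum_i x_i Y_i Y_i^\dagger \leq \eps\,(\tr X')\, I .
\end{equation}
The first inequality comes from tracing $A$ out of $Y^\dagger q'Y \leq
\eps I$.  The second comes from tracing $A\otimes G$ out of
$q'YY^\dagger q' \leq \eps q'$.

\textbf{Gaussian lemma:} Let $Z_i$ be finitely many operators from a
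$b$-dimensional space to another space.  Suppose $\sum_i Z_i^\dagger
Z_i \leq uI$ and $\sum_i Z_iZ_i^\dagger \leq vI$, where $0<v\leq u$.
Put $\Lambda \equiv \max\{1,\ln(u/v)\}$ and $Z \equiv \sum_i g_iZ_i$,
with independent standard complex Gaussians $g_i$.  Then
\begin{equation} \label{eq:gauss}
  \Ex\|Z\|^2 \leq e\,u\left(1+\frac{\ln b}{\Lambda}\right).
\end{equation}
This is a variant of the noncommutative Khintchine
inequality~\cite{LP}.  We adapt the proof by integration by
parts~\cite{Tropp}, keeping the two variances separate
(cf.~\cite{HT}), because the factor $\Lambda$ is needed for sharpness.

Let $M_n \equiv \Ex \tr (Z^\dagger Z)^n$, so that $M_1 \leq bu$.  For
polynomials $\phi$ in the $g_i$ and $\bar g_i$ we have $\Ex[\bar
g_i\phi] = \Ex[\partial\phi/\partial g_i]$.  Applying this to the
first factor $Z^\dagger$ gives
\begin{equation}
  M_{n+1} = \sum_{k=0}^n \Ex \sum_i
  \tr[Z_i^\dagger (ZZ^\dagger)^k Z_i (Z^\dagger Z)^{n-k}].
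\end{equation}
In eigenbases of $ZZ^\dagger$ and $Z^\dagger Z$, the sum over $i$ has
the form $\sum_{\alpha\beta} w_{\alpha\beta}\, s_\alpha^k\,
t_\beta^{n-k}$, with all entries nonnegative.  It is at most
$u\tr(Z^\dagger Z)^n$ for $k=0$, and at most $v\tr(Z^\dagger Z)^n$ for
$k=n$.  H\"older's inequality interpolates between these, so
\begin{equation}
  M_{n+1} \leq uM_n\sum_{k=0}^n (v/u)^{k/n} \leq uM_n(1+n/\Lambda).
\end{equation}
Therefore $\Ex\|Z\|^2 \leq M_n^{1/n} \leq b^{1/n}u\,[1+(n-1)/\Lambda]$.
Now take $n = 1+\lfloor\ln b\rfloor$.  \textbf{QED}

\textbf{Proof of (i):} We show, without assuming divisibility, that
there is a projector $p_1$ on $G$ with
\begin{equation} \label{eq:bulk}
  \rank p_1 \geq \lfloor \rank q/d\rfloor, \quad
  \|p_1Y\|^2 \leq 86\,\eps(1+\ln b).
\end{equation}
Let $X \equiv \tr_A q/d$, and let $p_0$ be its spectral projector for
eigenvalues above $1/64$.  Then $p_0 \leq 64X$, and
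Eq.~(\ref{eq:variances}) gives $\|p_0Y\|^2 \leq 64\eps$.  Put $m
\equiv \lfloor\rank q/d\rfloor - \rank p_0$.  If $m\leq0$ we take $p_1
= p_0$.

Otherwise, counting dimensions gives a projector $q'\leq q$ of rank
$dm$ with $p_0q'=0$.  The corresponding $X'$ is supported on $\ker
p_0$ and satisfies $X' \leq X$.  Hence $X'\leq I/64$, while $\tr X' =
m$.  Define a random map from $\mathbb{C}^{2m}$ to $\ker p_0$ by
\begin{equation}
  \Gamma \equiv \sum_i \sum_{l=1}^{2m} \bar g_{il}\sqrt{x_i}\,
  |i\rangle\langle l| .
\end{equation}
Each entry of $\Gamma^\dagger\Gamma/m - I$ has mean square $\tr
(X'^2)/m^2$, so
\begin{equation}
  \Ex\tr(\Gamma^\dagger\Gamma/m-I)^2 = 4\tr (X'^2) \leq m/16 .
\end{equation}
If more than $m$ eigenvalues of $\Gamma^\dagger\Gamma$ lie below
$m/2$, then the trace on the left exceeds $m/4$.  By Markov's
inequality this has probability at most $1/4$.

Next, $\Gamma^\dagger Y = \sum_{il} g_{il}\sqrt{x_i}\,|l\rangle\otimes
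Y_i$.  By Eq.~(\ref{eq:variances}) the Gaussian lemma applies with
$u=v=2m\eps$.  So with probability at least $1/2$ we have
$\|\Gamma^\dagger Y\|^2 \leq 4em\eps(1+\ln b)$.

Fix $\Gamma$ with both good properties, and let $p'$ be the spectral
projector of $\Gamma\Gamma^\dagger$ for eigenvalues at least $m/2$.
It has rank at least $m$ and is orthogonal to $p_0$.  Since $p' \leq
2\Gamma\Gamma^\dagger/m$, we have $\|p'Y\|^2 \leq 8e\eps(1+\ln b)$.
As $64+8e<86$, the projector $p_1 \equiv p_0+p'$ satisfies
Eq.~(\ref{eq:bulk}).

If $d$ divides $\dim V$ then it divides $\rank q$, so $\rank p_1\geq
r$.  Eq.~(\ref{eq:round}) gives $\Delta \leq 61\sqrt{\eps(1+\ln b)}$.
Together with $\Delta\leq 11\sqrt{\eps d}$ and $\Delta\leq2$, this is
(i).  \textbf{QED}

\textbf{Proof of (ii):} The projector $p_1$ has rank at least $r-1$,
so at most one dimension is missing.  Suppose its rank is $r-1$.  For
any unit vector $\psi\in\ker p_1$, Eq.~(\ref{eq:round}) gives
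\begin{equation} \label{eq:last}
  \Delta \leq 61\sqrt{\eps(1+\ln b)} + 6\,\ell(|\psi\rangle\langle\psi|).
\end{equation}
(If the rank is larger, the last term is simply absent.)  Since
$d(r-1)<\rank q$, the range of $q$ contains a unit vector $\Phi$ with
$p_1\Phi=0$.  Let $\sum_i\mu_i|i\rangle\langle i|$ be its reduced
state on $G$, with all $\mu_i>0$.  Eq.~(\ref{eq:variances}) for $q' =
|\Phi\rangle\langle\Phi|$, and the fact that $Y$ is an isometry, give
\begin{equation} \label{eq:mu}
  \sum_i \mu_i Y_iY_i^\dagger \leq \eps I, \qquad
  \sum_i \mu_i Y_i^\dagger Y_i \leq (\max_i \mu_i) I .
\end{equation}
We choose $\psi$ in the span of the $|i\rangle$ in two ways.

For the first choice, let $\omega$ be the output for a pure input
$\phi$ on $B$ and a reference $R$.  Pure inputs suffice by convexity.
The norm $\|\langle i|\omega\|_1$ is the maximum of
$|\langle\phi|Y^\dagger K Y_i|\phi\rangle|$ over contractions $K : R
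\to G\otimes R$.  Because $K$ and $Y_i$ act on different systems,
$KY_i = (I_G\otimes Y_i)K$.  Therefore
\begin{align}
  \ell(|i\rangle\langle i|)^2 &\leq \|Y^\dagger(I_G\otimes Y_i)\|^2
  \nonumber \\
  &\leq \tr[Y^\dagger(I_G\otimes Y_iY_i^\dagger)Y].
\end{align}
By Eq.~(\ref{eq:mu}), the average of the last expression with weights
$\mu_i$ is at most $\eps b$.  Taking the best $i$ in
Eq.~(\ref{eq:last}), and using $1+\ln b\leq b$, we get $\Delta\leq
67\sqrt{\eps b}$.

For the second choice we may assume $\theta\leq1$.  Write $\lambda
\equiv \eps\ln b$.  If some $\mu_i\geq\eps/\theta$, then
$\|Y_i\|^2\leq\theta$, and we take $\psi = |i\rangle$.  Otherwise let
$\gamma \equiv \sum_i\bar g_i\sqrt{\mu_i}|i\rangle$, and apply the
Gaussian lemma to $\langle\gamma|Y$ with $u=\eps/\theta$ and $v=\eps$.
Since $\Ex\|\gamma\|^2=1$, some realization $\psi = \gamma/\|\gamma\|$
satisfies
\begin{equation}
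  \|\langle\psi|Y\|^2 \leq \frac{e}{\theta}
  \left(\eps+\frac{\lambda}{\Lambda}\right), \quad
  \Lambda = \max\{1,\ln(1/\theta)\}.
\end{equation}
If $b\geq2$ then $\theta^2 \leq \lambda/\ln2+\lambda \leq 3\lambda$,
so $\ln(e+1/\lambda) \leq \ln(6/\theta^2)\leq4\Lambda$.  Thus
$\lambda/\Lambda\leq4h(\lambda)$, which also holds trivially for
$b=1$.  In every case we have found $\psi$ with
$\ell(|\psi\rangle\langle\psi|)^2\leq4e\theta$.

Finally, $h(\lambda)\leq1$ forces $\lambda<2$.  Hence $\lambda^2 =
h(\lambda)\,\lambda\ln(e+1/\lambda) \leq \theta^2(\lambda+1) \leq
4\theta^2$, and so $\eps(1+\ln b) = \eps+\lambda\leq3\theta$.
Eq.~(\ref{eq:last}) now gives $\Delta \leq (61\sqrt3+12\sqrt
e)\sqrt\theta\leq126\sqrt\theta$.  Together with the earlier bounds,
this is (ii).  \textbf{QED}

\textbf{Representation theorem for nearly correctable operations:}
When $V=A\otimes B$, the space $G_0$ constructed above has dimension
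$b$, and $T$ is unitary.  So \cond{a} or \cond{b} implies
\begin{equation} \label{eq:rep}
  \|{\cal E}-{\cal U}\circ({\cal I}_A\otimes{\cal N}_B)\|_\diamond
  \leq 61 f_0
\end{equation}
for a unitary channel ${\cal U}$ on $V$ and a channel ${\cal N}_B$ on
$B$.  In particular, a recovery that uses arbitrarily many ancillas
can be replaced by a unitary on the system alone, with error at most
$61f_0$.

\textbf{Can the bounds be improved?} One might expect
Eq.~(\ref{eq:rep}) to hold with a function of $\eps$ alone, as the
equivalence of the approximate conditions does~\cite{KKS}.  Statement
(iii) rules this out.  With $\eps=1/d$ and $b\geq e^d$ it gives noise
whose recovery error tends to zero as $d$ grows, but which stays a
fixed distance from all perfectly correctable noise.  We prove (iii)
using one elementary example and two families of examples.

\textbf{An example with $\Delta\geq\sqrt\eps/4$:} Let $b \geq 2$, let
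$G$ and $F$ be copies of $B$, and let $V=A\otimes G$.  Put
$t=\eps/3$.  Define $W|a,k\rangle \equiv |a\rangle_A |0\rangle_G
|k\rangle_F$ on basis states, with the single exception
\begin{equation}
  W|0,0\rangle \equiv |0\rangle_A
  \left(\sqrt{1-t}\,|0,0\rangle+\sqrt t\,|1,1\rangle\right)_{GF}.
\end{equation}
Tracing out $G$ leaves a channel from $A\otimes B$ to $A\otimes F$
with two operation elements.  One is within $t$ of the identity, and
the other has norm $\sqrt t$.  This channel is therefore within $3t$
of the identity.  Tracing out $F$ or $A$ as well gives \cond{a} and
\cond{b}, respectively.

Let $\sigma_x \equiv |0\rangle\langle1|+|1\rangle\langle0|$ on $B$.
The trace norm of ${\cal E}(|a\rangle\langle a|\otimes\sigma_x)$ is
$2\sqrt t$ for $a=0$, and zero for $a=1$.  For an exact channel it is
independent of $a$.  Since $\|\sigma_x\|_1=2$, we get $4\Delta\geq
2\sqrt t$, so $\Delta\geq\sqrt\eps/4$.  \textbf{QED}

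The square root is needed for subspace codes too.  Take $b=1$ and
$V=A\otimes G$, with $G$ and $F$ qubits.  Let $W|a\rangle =
|a\rangle(\cos\varphi_a|0,0\rangle+\sin\varphi_a|1,1\rangle)$, where
$\varphi_0=\pi/4-\sqrt\eps$ and all other $\varphi_a=\pi/4$.
Discarding $G$ leaves a dephasing channel within $1-\cos\sqrt\eps$ of
the identity, so \cond{a} holds.  The largest output eigenvalues for
$a=0$ and $a=1$ differ by $\frac12\sin(2\sqrt\eps)$, whereas they
agree for an exact channel.  Hence $\Delta\geq\sqrt\eps/5$.

\textbf{A construction of nearly correctable noise:} The two families
come from reversing the proof of the upper bound.  Start with a
channel ${\cal N}$ from $B$ to $G$, with dilation $Y$, and a nonzero
projector $q$ on $A\otimes G$ such that $\|qY\|^2\leq\eps/5$.  Put $V
\equiv \ker q$ and
\begin{equation}
  D \equiv (I-Y^\dagger qY)^{1/2}, \qquad W \equiv (I-q)YD^{-1}.
\end{equation}
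Then $W$ is an isometry, and defines a channel ${\cal E}$ into $V$.
We claim that ${\cal E}$ satisfies \cond{a} and \cond{b}, and that
\begin{equation} \label{eq:lower}
  \Delta({\cal E}) \geq \nu({\cal N})-2\sqrt\eps, \quad
  \nu({\cal N}) \equiv \min_{\chi}\max_\sigma\|{\cal N}(\sigma)\chi\|,
\end{equation}
where $\chi$ runs over unit vectors in $G$ and $\sigma$ over states of
$B$.

Indeed, $\|I-D\|\leq\eps/5$, so $\rho\mapsto W\rho W^\dagger$ is
within $2\eps/5$ of $\rho \mapsto (I-q)Y\rho Y^\dagger(I-q)$.
Expanding the latter gives $Y\rho Y^\dagger$, two cross terms, and a
term of diamond norm at most $\eps/5$.  After either of the relevant
partial traces, each cross term also has norm at most $\eps/5$,
because
\begin{align}
  \tr_{GF}[qY\rho Y^\dagger] &= \tr_B[Y^\dagger qY\rho], \\
  \tr_{AG}[qY\rho Y^\dagger] &= \tr_{AG}[qY\rho Y^\dagger q].
\end{align}
This proves \cond{a}, with ${\cal R}=\tr_G$, and \cond{b}, with ${\cal
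  S}(\sigma)=\tr_G Y\sigma Y^\dagger$.

Since $Y^\dagger W=D$, we have $\|W-Y\|^2\leq2\eps/5$, and so ${\cal
  E}$ is within $2\sqrt\eps$ of ${\cal I}_A\otimes{\cal N}$.  Now let
${\cal E}'$ be exact, and fix a unit vector $|a\rangle$.  The states
${\cal E}'(|a\rangle\langle a|\otimes\sigma)$ are all supported on
$T(|a\rangle\otimes G_0)$, whose dimension is at most $\dim V/d<\dim
G$.  Hence they all annihilate some unit vector
$|a\rangle\otimes\chi$.  Testing on this vector shows that $\|{\cal
  E}'-{\cal I}_A\otimes{\cal N}\|_\diamond\geq\nu({\cal N})$.
\textbf{QED}

We must also arrange that $\dim V\geq db$.  Suppose we have a channel
${\cal N}_1$ from $B_1$ to $G_1$, and a projector $q$ on $A\otimes
G_1$, where
\begin{equation} \label{eq:size}
  \dim G_1-1 \leq \dim B_1 \leq b/2 .
\end{equation}
Choose $B=B_1\oplus B_2$ of dimension $b$, and $G=G_1\oplus G_2$ of
dimension $b+1$.  Then $\dim B_2\leq\dim G_2\leq2\dim B_2$, so there
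are isometries $J_1,J_2 : B_2\to G_2$ with
$J_1J_1^\dagger+J_2J_2^\dagger\geq I$.  Let ${\cal N}$ measure which
summand its input lies in.  On $B_1$ it then applies ${\cal N}_1$, and
on $B_2$ it applies $J_1$ or $J_2$ with equal probability.

This padding does not change $\|qY\|$.  For a unit vector $\chi\in
G_2$, one of the $J_k^\dagger\chi$ has squared norm at least $1/2$.
Normalizing it and using it as the input gives $\langle\chi|{\cal
  N}(\sigma)|\chi\rangle\geq1/4$.  Every unit vector in $G$ has at
least half its weight in one summand, so
\begin{equation} \label{eq:pad}
  \nu({\cal N}) \geq \min\{\nu({\cal N}_1),1/4\}/\sqrt2 .
\end{equation}
Now $\dim V=db+d-\rank q$.  If $\rank q=d$ we may identify $V$ with
$A\otimes B$.  If $\rank q=1$ we may identify it with $(A\otimes
B)\oplus C$, where $\dim C=d-1$.

In both families $G_1$ has basis $|0\rangle,|1\rangle,\ldots,
|s\rangle$, for an integer $s$ with $1\leq s\leq\min\{d,1/\eps\}$.  We
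write $\mathbb{C}^s$ for the span of the last $s$ of these vectors,
and decompose a unit vector in $G_1$ as $\chi=\alpha|0\rangle+\chi'$,
with $\chi'\in\mathbb{C}^s$.

\textbf{The first family:} Here $\rank q=d$, and we require
$4\cdot25^s\leq b$.  We use a highly entangled subspace, found by a
standard probabilistic argument (cf.~\cite{HLW}).  Specifically, there
are unitaries $U_1,\ldots,U_s$ on $A$ such that
\begin{equation} \label{eq:unitaries}
  \Big\|\sum_i c_iU_i\Big\| \leq 8
  \quad\text{for all unit } c\in\mathbb{C}^s .
\end{equation}
To see this, choose the $U_i$ independently from Haar measure.  A
coordinate $x$ of a uniform unit vector in $\mathbb{R}^{2d}$ obeys
$\Ex\, e^{\kappa x}\leq e^{\kappa^2/(4d)}$.  So for fixed unit vectors
$c,\xi,\eta$, the real part of $\sum_ic_i\langle\xi|U_i|\eta\rangle$
exceeds $4$ with probability at most $e^{-16d}$.  The unit sphere of
$\mathbb{C}^n$ has a $\delta$-net of at most $(1+2/\delta)^{2n}$
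points.  Taking $\delta=1/6$ gives at most $13^{6d}<e^{16d}$ triples,
so for some choice of unitaries the bound $4$ holds on all of them.
The maximum $M$ over all unit triples then satisfies $M\leq4+3M/6$,
which proves Eq.~(\ref{eq:unitaries}).

Let $q=JJ^\dagger$, where $J \equiv s^{-1/2}\sum_{i=1}^s
U_i\otimes|i\rangle$ is an isometry from $A$ to $A \otimes G_1$.  Take
a $1/2$-net of the unit sphere of $\mathbb{C}^s$ which is closed under
$c\mapsto-c$ and has at most $2\cdot25^s$ points.  Let these points
label a basis of $B_1$.  The net spans $\mathbb{C}^s$, so
Eq.~(\ref{eq:size}) holds.  The channel ${\cal N}_1$ measures the
label $c$ and prepares
\begin{equation}
  |\phi_c\rangle \equiv \sqrt{1-t}\,|0\rangle+\sqrt t\,|c\rangle,
  \qquad t \equiv \eps s/320 .
\end{equation}
By Eq.~(\ref{eq:unitaries}), $\|qY\|^2 = \max_c \|J^\dagger
(I_A\otimes|\phi_c\rangle)\|^2 \leq 64t/s = \eps/5$.

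Given $\chi$, pick $c$ with $|\langle c|\chi'\rangle|\geq\|\chi'\|/2$.
The average of $|\langle\phi_{\pm c}|\chi\rangle|^2$ over the two
signs is at least $(1-t)|\alpha|^2+t\|\chi'\|^2/4\geq t/4$.  Thus
$\nu({\cal N}_1)\geq\sqrt t/2$, and Eqs.~(\ref{eq:lower})
and~(\ref{eq:pad}) give
\begin{equation} \label{eq:family}
  \Delta \geq \sqrt{\eps s}/51-2\sqrt\eps .
\end{equation}

\textbf{The second family:} Here $q$ projects onto the single vector
$s^{-1/2}\sum_{i=1}^s|i\rangle_A|i\rangle_{G_1}$, where the
$|i\rangle_A$ are orthonormal.  Put $j \equiv \lceil\eps s^2\rceil\leq
s$.  We require
\begin{equation} \label{eq:binomial}
  4\binom{s+j-1}{j} \leq b .
\end{equation}
The channel is a version of the universal-NOT operation~\cite{BHW},
combined coherently with a branch that outputs $|0\rangle$.

Let $H_k$ be the space of $k$ bosons in $s$ modes, with creation
operators $a_i^\dagger$.  Recall that $\sum_ia_ia_i^\dagger=s+j-1$ on
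$H_{j-1}$, and $\sum_ia_i^\dagger a_i=j$ on $H_j$.  Take
$B_1=F=H_{j-1}\oplus H_j$.  The binomial coefficient above is $\dim
H_j$, which is at least $s$ and at least $\dim H_{j-1}$, so
Eq.~(\ref{eq:size}) holds.  Put $w \equiv \eps s/5$ and $t \equiv
w(s+j-1)/j\leq2/5$.  Define ${\cal N}_1$ by the isometry
\begin{align}
  Y(\xi\oplus\eta) \equiv{}& \sqrt{w/j}\,\sum_{i=1}^s
  |i\rangle\otimes a_i^\dagger\xi \nonumber \\
  &+ |0\rangle\otimes\left(\sqrt{1-t}\,\xi\oplus\eta\right).
\end{align}
Then $\|qY\|^2 = s^{-1}\|\sum_{i=1}^sY_iY_i^\dagger\| = w/s = \eps/5$.

Given $\chi$, write $\chi'=\|\chi'\|\psi$ with $\psi$ a unit vector.
Let $\xi$ and $\eta$ be the normalized states of $j-1$ and $j$ bosons
in the mode $\bar\psi$, so that $\sum_i\bar\psi_ia_i^\dagger\xi=\sqrt
j\,\eta$.  For the pure inputs $\sigma_\pm$ with state vectors
$(\xi\oplus\pm\eta)/\sqrt2$, we find
\begin{equation}
  \langle\chi|{\cal N}_1(\sigma_\pm)|0\rangle
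  = \bar\alpha\,(1-t/2)\pm\|\chi'\|\sqrt w/2 .
\end{equation}
The squared modulus, averaged over the sign, is at least $w/4$.  Thus
$\nu({\cal N}_1)\geq\sqrt w/2$, and Eq.~(\ref{eq:family}) holds for
this family too.

\textbf{Proof of (iii):} Suppose $s\geq1$ is admissible for one of the
families.  Let $\Delta_*$ be the larger of the distances for that
channel and for the elementary example.  Since $2\sqrt\eps \leq
8\Delta_*$, Eq.~(\ref{eq:family}) gives $9\Delta_*\geq\sqrt{\eps
  s}/51$, and hence
\begin{equation}
  \Delta_* \geq \sqrt{\eps(s+1)}/650 .
\end{equation}
The elementary example alone gives this for $s=0$, which we also count
as admissible.  As $650\sqrt8<2000$, it suffices to find an admissible
$s$ with $\eps(s+1)\geq f_0^2/8$ for the first family, and one with
$\eps(s+1)\geq f^2/8$ for the second.

For the first family take the largest admissible $s$.  Then $s+1>d$,
or $s+1>1/\eps$, or $4\cdot25^{s+1}>b$.  The last alternative implies
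$1+\ln b<6(s+1)$, so in each case $\eps(s+1)\geq f_0^2/6$.

For the second family take $s=\lfloor f^2/(8\eps)\rfloor$.  Only
Eq.~(\ref{eq:binomial}) needs checking, and only when $s\geq1$.  If
$j=1$ it follows from $s\leq b/8$.  If $j\geq2$, put $z \equiv \eps
s$.  Then $z\leq\min\{1,\theta\}/8$, and $z^2>\eps$ because $\eps
s^2>1$.  The definition of $\theta$ therefore gives $h(\eps\ln
b)>63z^2$.

Since $zs\leq j\leq s$, the left side of Eq.~(\ref{eq:binomial}) is at
most $2^j(2es/j)^j\leq(4e/z)^j$.  Also $\eps j\leq2z^2$.  It is thus
enough to show that $y \equiv 2z^2\ln(4e/z)$ is at most $\eps\ln b$.
For $z\leq1/8$ we have $y\leq2z$ and $\ln(4e/z)\leq4\ln[1/(2z)]$.
Hence $h(y)\leq8z^2<h(\eps\ln b)$, and the claim follows because $h$
is increasing.  \textbf{QED}

\textbf{Stability of the information-theoretic condition:} The
diamond norm is a worst case over all gauge states.  The entropic
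condition of~\cite{NP} refers to a single input, and for that input
the dependence on dimension can be removed.

Let $|\alpha\rangle$ and $|\beta\rangle$ be normalized maximally
entangled states of $A$ and $B$ with references $R_A$ and $R_B$.  The
output of a channel on $|\alpha\rangle|\beta\rangle$ is its \emph{Choi
  state}.  Let $\rho'$ be the pure state of $R_AR_BVF$ with vector
$W|\alpha\rangle|\beta\rangle$, and let $S$ denote von Neumann
entropy.  The relaxed entropic condition is:

\cond{d}: $S(\rho'_V)-S(\rho'_{R_BF}) \geq \ln d-\eps$.

We claim that if \cond{d} holds and $d$ divides $\dim V$, then the
Choi state of ${\cal E}$ is within $11\sqrt\eps$, in trace norm, of
the Choi state of an exact channel.

The proof starts as in~\cite{SW}.  Condition \cond{d} says that the
relative entropy of $\rho'_{R_AR_BF}$ with respect to
$\rho'_{R_A}\otimes\rho'_{R_BF}$ is at most $\eps$.  The inequality
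$S(\rho\|\sigma)\geq-2\ln\|\sqrt\rho\sqrt\sigma\|_1$~\cite{ML} shows
that these states have fidelity at least $e^{-\eps/2}$.  The second is
the Choi state of ${\cal S}\circ\tr_A$, where ${\cal S}(\sigma) \equiv
\widehat{\cal E}(I_A/d\otimes\sigma)$.  Let $Y$ dilate ${\cal S}$ with
a large environment $G$.  Uhlmann's theorem~\cite{Uhlmann} gives an
embedding of $V$ in $A\otimes G$ for which
\begin{equation}
  \|(W-Y)|\alpha\rangle|\beta\rangle\|^2 \leq 2-2e^{-\eps/2}\leq\eps .
\end{equation}

Define ${\cal N}$, $q$, $r$ and $X$ as before, and put $\tau \equiv
{\cal N}(I_B/b)$.  The Choi state $\omega$ of ${\cal I}_A\otimes{\cal
  N}$ is within $2\sqrt\eps$ of that of ${\cal E}$, and $\tr X\tau =
\tr q\,\omega\leq\eps$.  Now $0\leq X\leq I$, and divisibility gives
$\tr X=r$.  Among operators with these two properties, $\tr X\tau$ is
minimized by a projector $p$ onto eigenvectors for the $r$ smallest
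eigenvalues of $\tau$.  Hence $\tr p\,\omega=\tr p\,\tau\leq\eps$.  By
Eq.~(\ref{eq:pointwise}), the exact channel built from $p$ has Choi
state within $9\sqrt\eps$ of $\omega$.  \textbf{QED}

Divisibility cannot be dropped from this claim.  Take $b=1$ and $\dim
V=2d-1$, and let ${\cal E}$ be the equal mixture of two isometries
with $J_1^\dagger J_2=|0\rangle\langle0|$.  The environment is a
qubit, with $S(\rho'_{R_AF})=\ln d+(1-1/d)\ln2$, so \cond{d} holds
with $\eps=(\ln2)/d$.  The Choi state of ${\cal E}$ has nonzero
eigenvalues $(1\pm1/d)/2$.  Every exact channel into $V$ has $\dim
G_0=1$, and hence a pure Choi state.  The distance is therefore at
least $1-1/d$.

\textbf{Conclusion:} We have determined, to within constant factors,
the stability of the algebraic condition and the representation
theorem for operator quantum error-correction.  Nearly correctable
noise on a subspace code is always near correctable noise.  For
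subsystem codes this is guaranteed precisely when $\eps\min\{d,1+\ln
b\}$ is small, and the rate depends on whether $d$ divides the
physical dimension.  Our results concern trace-preserving noise and a
single protected subsystem.  It remains open to find the corresponding
sharp law for trace-decreasing operations, and for algebras that
protect classical and quantum information together.  It would also be
useful to know when the nearby exact channel can be chosen to respect
locality.

\end{document}
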